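\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{procedure}{Procedure}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\epsilon}

\title{The Cost of a Vanishing Tolerance in Approximate Bayesian\\ Computation for Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The statistical error of approximate Bayesian computation (ABC) vanishes with the tolerance $\eps$, but the standard algorithms need of order $\eps^{-m}$ simulations for each $m$-dimensional observation. We determine the cost of a small tolerance when the simulator is a black box whose random inputs can be chosen. For every piecewise smooth simulator, order $\log\log(1/\eps)$ runs suffice to obtain an accurate unbiased estimate of the ABC likelihood and an approximate draw from the ABC target. This order is optimal. The result covers every almost surely halting program built from analytic operations, branches and loops. For a class of non-smooth simulators defined by an information condition, a splitting algorithm reaches relative error $\delta$ with order $\delta^{-2}\log^2(1/\eps)$ runs. It needs no mixing assumption on its moves, and the rate is minimax optimal. We deduce that, under uniform regularity conditions, the exact likelihood of $n$ observations from an intractable hidden Markov model can be estimated with $n^2$ runs, up to logarithmic factors, for every fixed observation dimension.
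\end{abstract}

\section{Introduction}

Many hidden Markov models (HMMs) are specified by a computer program. The program draws the hidden state $X_t$ given $X_{t-1}$. It then produces an observation $Y_t=f_\theta(X_t,U_t)\in\R^m$ from a sequence $U_t$ of uniform random numbers, which we call the seed. The density of $Y_t$ given $X_t$ is usually unavailable, and so is the likelihood. Approximate Bayesian computation (ABC) uses in its place
\begin{equation}\label{eq:abc}
\Pb_\theta\big(Y_1\in B^\eps_{Z_1},\dots,Y_n\in B^\eps_{Z_n}\big),
\end{equation}
where $B^\eps_z$ is the ball of radius $\eps$ about $z$. The centres $Z_t$ are the data or, in noisy ABC \cite{FP}, the data perturbed by uniform noise.

Dean, Singh, Jasra and Peters \cite{DSJP} studied the maximiser of \eqref{eq:abc}; see also \cite{DS}. Without noise it is asymptotically biased, and with noise it is consistent but loses Fisher information. Both defects disappear as $\eps\to0$. The obstacle is computational. The ABC particle filter \cite{JSMM} and its variants that control the number of survivors \cite{alive,SGL} draw their seeds blindly, so they need at least order $\eps^{-m}$ runs for each observation. This factor is also the source of the slow convergence rate of ABC in general \cite{BVW}. At the end of \cite{DSJP} the authors ask for a generally applicable way of sampling efficiently from arbitrarily small neighbourhoods of a point, and they suggest rare event simulation. The present paper answers that question and gives matching lower bounds.

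Later work has treated the seed as a latent variable \cite{ADL,YSDJ}, along two lines. The first applies multilevel splitting \cite{AB,CDFG} to a decreasing sequence of balls \cite{CBCR,PEK}. The closest result to ours is that of Prangle, Everitt and Kypraios \cite{PEK}. They obtain a cost of order $\log^2(1/\eps)$ in an idealised analysis where the Markov moves mix perfectly at every level. For a general simulator the preimage of a small ball is thin and may be disconnected, so such mixing cannot be expected.

The second line solves for inputs that reproduce the data. It includes optimisation Monte Carlo and the reverse sampler \cite{MW,FN}, the boxes around optimisers of \cite{IG}, constrained Hamiltonian dynamics \cite{GS} and conditional Monte Carlo density estimation \cite{LPB}. Particle filters for a structured class of low-noise models are given in \cite{ZBCJK}. We know of no complexity bound along either line that holds for general black-box simulators.

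\subsection{Contribution and Structure}

We count runs of the simulator, and our procedures are unbiased for every measurable simulator. Unbiasedness is what makes pseudo-marginal inference exact \cite{AR}. It also prevents the $n$ errors in \eqref{eq:abc} from accumulating linearly. For one observation the results are as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Access and regularity & Order of the cost & \\
\hline
Blind draws, bounded density & at least $\eps^{-m}$ & Lemma \ref{lem:hit}\\
Chosen seeds, a fixed piecewise smooth simulator & $\log\log(1/\eps)$ & Theorems \ref{th:smooth}, \ref{th:smoothlow}\\
Chosen seeds, uniformly over the class (A2) & $\delta^{-2}\log^2(1/\eps)$ & Theorems \ref{th:split}, \ref{th:minimax}\\
\hline
\end{tabular}
\end{center}

The last two orders are sharp. The second row needs no derivatives, no knowledge of the structure of the simulator, and no density for its output. The third row shows that the idealised rate of \cite{PEK} can be attained without mixing, and that no algorithm can improve it on this class. The idea is to freeze one more binary digit of the seed whenever one more digit of the observation is imposed. The particles never explore the preimage of the ball. They only have to forget the digits that have not yet been imposed.

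Theorem \ref{th:hmm} carries both procedures over to HMMs. Since the tolerance is then almost free, it can be taken so small that \eqref{eq:abc} is the exact likelihood up to a negligible error (Corollary \ref{cor:exact}).

Section \ref{sec:not} gives the notation and assumptions. Sections \ref{sec:smooth} and \ref{sec:split} treat smooth and non-smooth simulators. Section \ref{sec:hmm} treats HMMs, Section \ref{sec:ex} contains an example and Section \ref{sec:sum} a summary. Auxiliary results and the proofs of three lemmas are in the appendices.

\section{Notation and Assumptions}\label{sec:not}

\subsection{Notation and Main Assumptions}

We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the corresponding operator norm. The ball $B=B^\eps_z$ is closed and taken in this norm, and $0<\eps<1/4$.

A \emph{simulator} is a measurable map $f$ from inputs $\omega=(x,u)$ to $\R^m$. The seed $u\in[0,1]^{\mathbb N}$ has independent uniform coordinates, which in practice are generated only when they are read. The variable $x$ has a law $\Phi$ from which we can draw, and we never perturb it. It is the hidden state in Section \ref{sec:hmm}, and it is absent in (A1) and in Theorems \ref{th:smooth} and \ref{th:smoothlow}. Let $\gamma$ be the law of $\omega$ and $\mu$ the law of $Y=f(\omega)$. For $C\subset\R^m$ put $\gamma(F;C)=\int F\,\ind\{f\in C\}\,d\gamma$.

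A \emph{procedure} is a randomised algorithm that may evaluate $f$ at inputs of its choice. Each evaluation is a \emph{call}. Arithmetic is exact, and only calls are counted. The procedure returns a finite nonnegative measure $\Gamma$ on inputs, whose mass $\Gamma(1)$ estimates the ABC likelihood $\mu(B)$. It is \emph{valid} if, for every simulator, it halts almost surely and $\E\Gamma(F)=\gamma(F;B)$ for all measurable $F\ge0$. We write
\[
L=\Gamma(1)/\mu(B).
\]
For a valid procedure, $\gamma(\cdot\mid f\in B)=\E[L\,\Gamma/\Gamma(1)]$. Hence the law of a draw from $\Gamma/\Gamma(1)$ is within $\frac12\E|L-1|$ of the ABC target in total variation. The draw may be arbitrary when $\Gamma=0$. Every bound on $L$ below is therefore also a guarantee for sampling.

We measure errors with the convex function $\varphi(t)=(\sqrt t-1)^2$. It satisfies
\begin{equation}\label{eq:phi}
\varphi(t)\le\min\{(t-1)^2,\,|t-1|\},\qquad \varphi(1+a+b)\le4a^2+2|b| .
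\end{equation}
If $V\ge0$ has mean one, then $\E\varphi(V)=2(1-\E\sqrt V)$ and $\E|V-1|\le2(\E\varphi(V))^{1/2}$.

For noisy ABC we generate the noise by rounding. Put
\[
K=\lceil\log_2(1/(2\eps))\rceil,\qquad \ell_k=2^{K-k+1}\eps\in[2^{-k},2^{1-k}),\qquad 0\le k\le K .
\]
Draw a shift $\xi$ uniformly from $[0,\ell_0)^m$. Let $C_k$ be the half-open cell of the grid $\xi+\ell_k\mathbb Z^m$ that contains $Y$, and let $C_{-1}=\R^m$. The cells are nested, and $(Y-\xi)\bmod\ell_0$ is uniform and independent of $Y$. So the centre of $C_K$ is $Z=Y+\eps V$, with $V$ uniform on $[-1,1]^m$. The position of $C_K$ among the subcells of $C_0$ is uniform and independent of $(Y,V)$.

The boundary of $B^\eps_Z$ is almost surely $\mu$-null, and we identify $C_K$ with $B=B^\eps_Z$. We call $(Y,\xi)$ the \emph{data}. In statements about noisy ABC, expectations include the data.

Finally, let $\omega^{(k)}$ consist of $x$ and the first $k$ binary digits of every coordinate of $u$. Let $P_k(\omega,C)$ be the probability that $f$ lands in $C$ when all other digits are redrawn. Given the cells, define
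\begin{equation}\label{eq:ar}
a_k(\omega)=\frac1{P_k(\omega,C_k)},\qquad
r_k(\omega)=\ind\{f(\omega)\in C_k\}\,\frac{P_k(\omega,C_K)}{P_k(\omega,C_k)}\,\frac{\mu(C_{k-1})}{\mu(C_K)} .
\end{equation}

\subsection{Particular Assumptions}

The first two assumptions are alternative conditions on the simulator.

\begin{itemize}
\item[{\bf(A1)}] For almost every seed $u$ there are $D<\infty$ and an open neighbourhood $O\subset(0,1)^D$ of $(u_1,\dots,u_D)$ with the following property. On the seeds whose first $D$ coordinates lie in $O$, the map $f$ depends only on those coordinates, and it is $C^2$ with a Jacobian of constant rank.
\item[{\bf(A2)}] There is $\Lambda\ge1$ such that $\E a_k(\omega)\le\Lambda$ and $\E r_k(\omega)\le\Lambda$ for $0\le k\le K$, where $\omega\sim\gamma$ and the cells are those of $Y=f(\omega)$.
\end{itemize}

\begin{rem}
In (A1) the rank may vary between neighbourhoods, so $\mu$ may have atoms and other singular parts. By Lemma \ref{lem:prog}, (A1) holds for every almost surely halting program built from analytic operations and comparisons. Examples are Euler schemes with analytic coefficients, the Gillespie algorithm and networks with ReLU activations.

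Assumption (A2) involves no derivatives. Its first half says that $k$ digits of the seed nearly determine $k$ digits of the output. Its second half says that they reveal little about the later digits. Lemma \ref{lem:lip} verifies it for a class of piecewise Lipschitz simulators, with $\Lambda$ independent of $\eps$ and of the dimension of the seed.
\end{rem}

The remaining assumptions concern an HMM with transition kernel $Q$ and observations $Y_t=f(X_t,U_t)$. The law of $X_0$ is arbitrary, and we suppress $\theta$.

\begin{itemize}
\item[{\bf(A3)}] There are a probability measure $\lambda$ and $c\in(0,1]$ such that $c\lambda\le Q(x,\cdot)\le c^{-1}\lambda$ for all $x$.
\item[{\bf(A4)}] The observation has a Lebesgue density $g(\cdot|x)$, and there are $C_0,\eta>0$ such that, for all $v\in\R^m$,
\[
\iint|g(y+v|x)-g(y|x)|\,dy\,\lambda(dx)\le C_0|v|^\eta .
\]
\end{itemize}

Assumption (A3) is the condition placed on the hidden chain in \cite{DSJP}. Assumption (A4) is used only to pass from the ABC likelihood to the exact one.

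\section{Smooth Simulators}\label{sec:smooth}

\subsection{Estimation Procedure}

We use Newton's method to build an importance sampling density. Fix an integer $j$ with $2^j\ge12m^2$. Let $\cI_j$ be the set of pairs $(I,J)$ with $I\subset\{1,\dots,j\}$, $J\subset\{1,\dots,m\}$ and $|I|=|J|$. The empty pair is included. Put
\[
s_\eps=\lceil\log_2\log_2(1/\eps)\rceil,\qquad d_s=2^{-j-2^s}.
\]

Given $\omega$ and a nonempty pair $(I,J)$, let $\Delta\subset[0,1]^I$ be the closure of the dyadic cube of side $2^{-j}$ containing $u_I$. For $b\in\Delta$, let $F(b)$ be the coordinates in $J$ of the output when $u_I$ is replaced by $b$. Start at the centre $b_0$ of $\Delta$, and for $0\le s<s_\eps$ set
\begin{equation}\label{eq:newton}
b_{s+1}=\Pi_\Delta\big(b_s-A_s^{-1}(F(b_s)-z_J)\big).
\end{equation}
Here $\Pi_\Delta$ is the coordinatewise projection onto $\Delta$. The matrix $A_s$ contains the difference quotients of $F$ at $b_s$ with step $d_s$, each taken in a direction that stays in $\Delta$. If $A_s$ is singular, put $b_{s+1}=b_s$. The search makes at most $(m+1)s_\eps$ calls. Define
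\[
W=\{b\in\Delta:|b-b_{s_\eps}|\le2^j\eps\},\qquad
\pi_{I,J}(\omega)=\ind\{u_I\in W\}\,\frac{\mathrm{vol}(\Delta)}{\mathrm{vol}(W)} ,
\]
and put $\pi_{\emptyset,\emptyset}=1$.

The window $W$ has positive volume and depends on $u_I$ only through $\Delta$. So $\pi_{I,J}$ is a probability density with respect to $\gamma$, whether or not the search has succeeded. To sample from it, draw $\omega\sim\gamma$, run the search, and redraw $u_I$ uniformly in $W$. Let $\pi$ be the average of the $\pi_{I,J}$ over $\cI_j$. The empty pair makes $\pi$ strictly positive, as in the defensive mixtures of \cite{Hes}.

\begin{procedure}[Newton ABC]\label{pr:newton}
Draw $\omega^1,\dots,\omega^N$ independently from $\pi\,d\gamma$ and return
\[
\Gamma=\frac1N\sum_{i=1}^N\frac{\ind\{f(\omega^i)\in B\}}{\pi(\omega^i)}\,\delta_{\omega^i}.
\]
\end{procedure}

Evaluating $\pi(\omega^i)$ takes one search for each pair, and one of these searches has already been used to draw $\omega^i$. The number of calls is therefore at most
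\begin{equation}\label{eq:cost1}
N\big(1+(m+1)|\cI_j|\,s_\eps\big).
\end{equation}

\subsection{Theoretical Results}

\begin{theo}\label{th:smooth}
Procedure \ref{pr:newton} is valid. Assume (A1) and take $N=8^{jm}|\cI_j|$. Then for $\mu$-almost every $z$,
\[
\lim_{\eps\to0,\ j\to\infty}\E|L-1|=0 ,
\]
with no restriction on the relative speeds of $\eps$ and $j$. In particular, for each $\delta>0$ there is $C=C(f,z,\delta)$ such that $\E|L-1|\le\delta$ is achieved for all small $\eps$ with at most $C\log\log(1/\eps)$ calls.
\end{theo}

The constant need not be known in advance, since $j$ may be sent to infinity arbitrarily slowly.

Put $\kappa_j=(2^j/(12m^2))^{1/2}\ge1$. We say that $\omega$ is \emph{$j$-good of order $\rho$} if some $(I,J)\in\cI_j$ with $|I|=\rho$ has the following properties: $F$ is $C^2$ on $\Delta$, its second partial derivatives are bounded there by $\kappa_j$, and $\|DF(u_I)^{-1}\|\le\kappa_j$. Every input is $j$-good of order $0$. The next lemma is proved in Appendix B.

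\begin{lemma}\label{lem:newton}
If $\omega$ is $j$-good of order $\rho$ and $f(\omega)\in B$, then $1/\pi(\omega)\le|\cI_j|\,(2^{2j+1}\eps)^\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Validity holds because $\pi$ is a strictly positive density.

By (A1) and the constant rank theorem, almost all seeds are covered by countably many cylinders over open boxes $O_i$ with three properties.
\begin{itemize}
\item On a neighbourhood of $\overline{O_i}$, the map $f$ is $C^2$ with constant rank $\rho_i$.
\item A fixed $\rho_i\times\rho_i$ submatrix of the Jacobian is invertible throughout $\overline{O_i}$.
\item $f(O_i)\subset\psi_i(T_i)$, where $\psi_i$ is a Lipschitz map on a bounded open set $T_i\subset\R^{\rho_i}$. If $\rho_i=0$, then $T_i$ is a point of unit mass.
\end{itemize}
Let $E_i$ be the $i$th cylinder with the earlier ones removed. By compactness, every seed in $E_i$ is $j$-good of order $\rho_i$ once $j$ exceeds some $j_i$.

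Let $\nu_i=\gamma(E_i\cap f^{-1}(\cdot))$ and $p_i=d\nu_i/d\mu$, so that $\sum_ip_i=1$ almost everywhere. Let $\sigma_i$ be the image of Lebesgue measure on $T_i$ under $\psi_i$. By Lemma \ref{lem:bes}, $\mu$-almost every $z$ satisfies, for all $i$,
\[
\lim_{\eps\to0}\frac{\nu_i(B^\eps_z)}{\mu(B^\eps_z)}=p_i(z),\qquad
\limsup_{\eps\to0}\frac{\sigma_i(B^\eps_z)}{\mu(B^\eps_z)}<\infty .
\]
We may also suppose that $z\in\psi_i(T_i)$ whenever $p_i(z)>0$. For such $i$, the Lipschitz property gives $\liminf\eps^{-\rho_i}\sigma_i(B^\eps_z)>0$, and hence
\begin{equation}\label{eq:dens}
\liminf_{\eps\to0}\ \eps^{-\rho_i}\mu(B^\eps_z)>0 .
\end{equation}

Fix such a $z$ and $\delta>0$. Choose finitely many indices with $p_i(z)>0$ and $\sum p_i(z)>1-\delta$, and let $G$ be the union of the corresponding $E_i$. By Lemma \ref{lem:newton} and \eqref{eq:dens} there is $C$ such that, for all large $j$ and small $\eps$,
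\[
\frac1{\pi(\omega)\mu(B)}\le C\,4^{jm}|\cI_j|\qquad\text{on }G\cap f^{-1}(B).
\]
Split $L$ into the contributions of $G$ and of its complement, as in \cite{CD}. The first has variance at most $C4^{jm}|\cI_j|/N=C2^{-jm}$. The second is nonnegative and has mean $\gamma(G^c\mid f\in B)$, which is less than $\delta$ for small $\eps$. Thus $\E|L-1|\le(C2^{-jm})^{1/2}+2\delta$. This proves the limit, and \eqref{eq:cost1} gives the cost.
\end{proof}

We turn to lower bounds. A valid procedure has to find a point of the ball. The argument is of the kind used in \cite{JT}.

\begin{lemma}\label{lem:hit}
A valid procedure returns $\Gamma=0$ almost surely on the event that none of its calls lands in $B$. In particular, a valid procedure that makes $q$ blind draws returns zero with probability at least $1-q\mu(B)$.
\end{lemma}

\begin{proof}
Let $\tilde f$ agree with $f$ where $f\notin B$, and take a fixed value outside $B$ elsewhere. On the stated event, the runs for $f$ and $\tilde f$ with the same internal randomness coincide. For $\tilde f$, the mass $\Gamma(1)$ is nonnegative with mean zero.
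\end{proof}

The next result is an average-case form, for randomised algorithms, of the classical limit on the order of convergence of root finders \cite{BWW}.

\begin{theo}\label{th:smoothlow}
Let $m=1$ and $f(u)=\sum_{l\ge0}\zeta_l(u_1/2)^l$, where the $\zeta_l$ are independent standard normal variables. Given $f$, draw $z$ from $\mu$. For any procedure and any $t_\eps\to\infty$, the probability that one of the first $\log_2\log_2(1/\eps)-t_\eps$ calls lands in $B^\eps_z$ tends to zero as $\eps\to0$.

Consequently, no valid procedure achieves $L\to1$ in probability with $o(\log\log(1/\eps))$ calls for every analytic simulator and $\mu$-almost every $z$.
\end{theo}

\begin{proof}
First fix $z$, and let $v_1,v_2,\ldots\in[0,1]$ be the first coordinates of the successive queries. Given the internal randomness and the earlier answers, $f(v_q)$ is Gaussian. Let $\sigma_q$ be its standard deviation.

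Let $p(y)=\prod_{i<q}(y-v_i/2)=\sum_lp_ly^l$. For fixed query points, the variable $\sum_lp_l\zeta_l$ is uncorrelated with the earlier answers and has covariance $p(v_q/2)$ with $f(v_q)$. Its standard deviation is at most $\sum_l|p_l|\le(3/2)^{q-1}$. Adaptive choice of the points does not alter the formula for the conditional variance, so
\begin{equation}\label{eq:sd}
\sigma_q\ge\prod_{i<q}\frac{|v_q-v_i|}3 .
\end{equation}

Fix $A\ge1$ and put $h=1/(6A)$, $n_q=2^{q+1}-2$ and $e_q=h^{n_q}$. Note that $\sum_{i<q}n_i=n_q-2q$. Suppose that $f$ is $A$-Lipschitz and that $q$ is the first index with $|f(v_q)-z|<e_q$. For $i<q$ we have $|f(v_q)-f(v_i)|\ge e_i/2$, so $|v_q-v_i|\ge e_i/(2A)$. By \eqref{eq:sd}, $\sigma_q\ge h^{n_q-q-1}$.

This last inequality is decided before the $q$th answer is seen. When it holds, the conditional probability that $|f(v_q)-z|<e_q$ is at most $e_q/\sigma_q\le h^{q+1}$. Summing over $q$,
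\[
\Pb\big(|f(v_q)-z|<e_q\text{ for some }q\big)\le\Pb(\mathrm{Lip}(f)>A)+h .
\]
The right side does not depend on $z$ and tends to zero as $A\to\infty$. Also $e_q>\eps$ whenever $q\le\log_2\log_2(1/\eps)-1-\log_2\log_2(6A)$. This proves the first claim uniformly over fixed $z$.

Almost surely $f$ is analytic and not constant, so $\mu$ has a density. The joint law of $(f,z)$ is therefore absolutely continuous with respect to the law under which $z$ is an independent standard normal variable. The first claim follows. The second follows from Lemma \ref{lem:hit} and dominated convergence.
\end{proof}

\begin{rem}\label{rem:dim}
The constant in Theorem \ref{th:smooth} must be allowed to grow exponentially with $m$. Let $f$ permute the $2^m$ half-size subcubes of $[0,1]^m$ by translations, using a uniformly random permutation. If $B$ lies inside one subcube, then $q$ calls reach it with probability at most $q2^{-m}$.
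\end{rem}

\section{Non-Smooth Simulators}\label{sec:split}

\subsection{Estimation Procedure}

Newton's method relies on local linearity, and the constant in Theorem \ref{th:smooth} is not explicit. The next procedure uses only whether an output lies in a given cell.

\begin{procedure}[Splitting ABC]\label{pr:split}
Draw $\omega_0^1,\dots,\omega_0^N$ independently from $\gamma$ and evaluate $f$ at each. For $k=0,\dots,K$ do the following.
\begin{enumerate}
\item Call $\omega_k^i$ a survivor if $f(\omega^i_k)\in C_k$, and let $S_k$ be the number of survivors. If $S_k=0$, stop and return $\Gamma=0$.
\item If $k<K$, generate $\omega^1_{k+1},\dots,\omega^N_{k+1}$ independently as follows. Choose a survivor $\omega$ uniformly. Keeping $\omega^{(k)}$ fixed, redraw all the other digits until the output lies in $C_k$.
\end{enumerate}
Return $\Gamma=\big(\prod_{k<K}S_k/N\big)\,N^{-1}\sum_i\ind\{f(\omega^i_K)\in C_K\}\,\delta_{\omega_K^i}$.
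\end{procedure}

The move in step 2 never changes the first $k$ digits, so it is reducible and does not mix.

\subsection{Theoretical Results}

For use in Section \ref{sec:hmm} we allow test functions. Let $\varrho\ge1$. A measurable function $e$ of the data is a \emph{$\varrho$-bound} for a procedure if
\[
\E\Big[\varphi\Big(\frac{\Gamma(\beta)}{\gamma(\beta;B)}\Big)\,\Big|\,\text{data}\Big]\le e
\]
for every positive measurable $\beta$ with $\sup\beta\le\varrho\inf\beta$. Taking $\beta=1$ gives $\E\varphi(L)\le\E e$.

\begin{theo}\label{th:split}
Procedure \ref{pr:split} is valid. Assume (A2) and put $b=\Lambda(K+1)$.
\begin{enumerate}
\item For every $\varrho\ge1$ there is a $\varrho$-bound $e$ with $\E e\le24\varrho^2b/N$. In particular $\E\varphi(L)\le24b/N$.
\item There is an event $\mathcal E$ with $\Pb(\mathcal E^c)\le288b/N$ such that the number $\mathcal T$ of calls satisfies $\E[\mathcal T;\mathcal E]\le2bN$.
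\end{enumerate}
\end{theo}

\begin{proof}
Put $\mu_k=\mu(C_k)$, $\hat Z_k=\prod_{l\le k}S_l/N$ and $L_k=\hat Z_k/\mu_k$. Thus $L_{-1}=1$ and $L_K=L$. After an early stop these quantities are zero. Let $\mathcal G_k$ be generated by the data and the particles of stages up to $k$. Given $\mathcal G_{k-1}$, the particles of stage $k$ are independent with a common law, which we call $\Psi_k$.

\emph{Validity.} The move in step 2 draws from $\gamma$ conditioned on $\omega^{(k)}$ and on $f\in C_k$. It therefore preserves $\gamma(\cdot\,;C_k)$. Induction on $k$ gives
\begin{equation}\label{eq:unb}
\E[\hat Z_{k-1}\Psi_k(F)\mid\text{data}]=\gamma(F;C_{k-1}).
\end{equation}
The set where $f\in C_k$ and $P_k(\cdot,C_k)=0$ is $\gamma$-null, so every redrawing loop ends almost surely. Taking $k=K$ in \eqref{eq:unb} proves validity.

\emph{Two martingales.} Let $\mathcal F_k\subset\mathcal G_k$ be generated by $\xi$, the cells $C_0,\dots,C_k$ and the particles of stages up to $k$. The particles of stage $k$ are produced without using $C_k$. Given them and $\mathcal F_{k-1}$, the cell $C_k$ is a given subcell $C$ of $C_{k-1}$ with probability $\mu(C)/\mu_{k-1}$. Summing over $C$ gives $\E[L_k\mid\mathcal F_{k-1}]\le L_{k-1}$. Since $\E L_k=1$ by \eqref{eq:unb}, the process $(L_k)$ is an $(\mathcal F_k)$-martingale.

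Now fix the data and $\beta$. Put $H_K=\beta\,\ind\{f\in C_K\}$, and for $k<K$ put
\[
H_k(\omega)=\ind\{f(\omega)\in C_k\}\;\gamma\big(H_K\mid\omega^{(k)},\,f\in C_k\big).
\]
By the tower property, applying the move at level $k$ to $H_{k+1}$ gives $H_k$ on $\{f\in C_k\}$. Hence
\[
M_k^\beta=\frac{\hat Z_{k-1}}{\gamma(\beta;B)}\,\frac1N\sum_{i}H_k(\omega_k^i),\qquad M^\beta_{-1}=1,
\]
is a $(\mathcal G_k)$-martingale. It ends at $M^\beta_K=\Gamma(\beta)/\gamma(\beta;B)$, and $M_K^1=L$.

\emph{Part 1.} By \eqref{eq:ar}, $\mu_{k-1}H_k/\gamma(\beta;B)\le\varrho r_k$. So the conditional variance of the $k$th increment of $M^\beta$ is at most $\varrho^2L_{k-1}^2\Psi_k(r_k^2)/N$.

Let $\tau$ be the first $k$ with $L_k>4$, or $K$ if there is none. It is a stopping time for both filtrations. We have $L_{k-1}\le4$ for $k\le\tau$, so \eqref{eq:unb} gives
\begin{equation}\label{eq:var}
\E[(M^\beta_\tau-1)^2\mid\text{data}]\le\varrho^2v,\qquad
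v=\frac4N\sum_{k=0}^K\frac{\gamma(r_k^2;C_{k-1})}{\mu_{k-1}} .
\end{equation}
On $\{f\in C_k\}$ the function $r_k$ depends only on $\omega^{(k)}$. Conditioning on $\omega^{(k)}$ shows that
\[
\gamma(r_k^2;C_{k-1})/\mu_{k-1}=\gamma(r_k;C_K)/\mu_K .
\]
The expectation of the right side over the data is $\E r_k(\omega)$. Thus $\E v\le4b/N$.

Let $A=\{L_\tau>4\}$ and $a=\E[L;A]$. Optional stopping in the two filtrations gives
\[
a=\E[L_\tau;A]\ge4\Pb(A),\qquad a=\E[M^1_\tau;A].
\]
By the triangle inequality in $L_2$, followed by \eqref{eq:phi} and \eqref{eq:var},
\[
a/4\le\big(\sqrt a-\sqrt{\Pb(A)}\big)^2\le\E[\varphi(M^1_\tau);A]\le\E v .
\]
Off $A$ we have $\tau=K$. On $A$ we use $\varphi(M^\beta_K)\le M_K^\beta+1\le\varrho L+1$. Therefore
\[
e=\varrho^2v+\E[\varrho L+1;A\mid\text{data}]
\]
is a $\varrho$-bound, and $\E e\le(\varrho^2+4\varrho+1)\,\E v\le24\varrho^2b/N$.

\emph{Part 2.} Let $\mathcal E=\{\min_kL_k\ge1/2\}$. The process $\varphi(L_k)$ is a submartingale and $\varphi(1/2)>1/12$. Doob's inequality gives $\Pb(\mathcal E^c)\le12\,\E\varphi(L)\le288b/N$.

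Let $\mathcal T_k$ be the number of calls in step 2 at level $k$. Given $\mathcal G_k$, its mean is $N$ times the average of $a_k$ over the survivors. By \eqref{eq:unb}, $\E[L_k\mathcal T_k]=N\,\E a_k(\omega)\le N\Lambda$. Hence
\[
\E[\mathcal T;\mathcal E]\le N+2\sum_{k<K}\E[L_k\mathcal T_k]\le2bN . \qedhere
\]
\end{proof}

\begin{rem}
Averaging particle bounds over data drawn from the model is an idea used in \cite{LDM}. General bounds for sequential Monte Carlo (SMC) are known in terms of $\chi^2$ divergences \cite{Gol} and of local mixing \cite{MS}. Here the frozen digits reduce the relevant divergences to the explicit quantities \eqref{eq:ar}.
\end{rem}

No algorithm improves on this rate, even if it is allowed to be biased. Let $\mathcal R(q)$ be the minimax value of $\E\varphi(L)$ over the simulators satisfying (A2) with a given $\Lambda$. The minimum is taken over all procedures, valid or not, that receive the data and make at most $q$ calls on average for each such simulator.

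\begin{theo}\label{th:minimax}
There are universal constants $c_1,c_2>0$ such that, for $K\ge19$, $\Lambda\ge6$ and $q\ge1$,
\[
c_1\min\{1,K^2/q\}\le\mathcal R(q)\le c_2\Lambda^2\min\{1,K^2/q\}.
\]
\end{theo}

The lower bound rests on the following lemma, proved in Appendix B.

\begin{lemma}\label{lem:cascade}
Let $m=1$, $K\ge19$ and $q\ge1$. There is a random simulator that always satisfies (A2) with $\Lambda=6$ and has the following property. Every procedure that makes at most $q$ calls on average has $\E\varphi(L)\ge c_1\min\{1,K^2/q\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:minimax}]
The lower bound is Lemma \ref{lem:cascade}. For $m>1$, append constant coordinates to the output.

For the upper bound, run Procedure \ref{pr:split}, but return zero if it would need more than $N^2$ calls. By Theorem \ref{th:split} and Markov's inequality this happens with probability at most $290b/N$. The modified procedure therefore has $\E\varphi(L)\le314b/N$. Its mean number of calls is at most $2bN+N^2\,\Pb(\mathcal E^c)\le290bN$. If $q\ge290b$, take $N=\lfloor q/(290b)\rfloor$. Otherwise return zero without making a call.
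\end{proof}

\section{Hidden Markov Models via SMC}\label{sec:hmm}

We now estimate the noisy ABC likelihood \eqref{eq:abc}, using an independent shift for each observation.

\begin{procedure}[ABC filter]\label{pr:filter}
Let $\Phi_1$ be the law of $X_1$. For $t=1,\dots,n$, apply Procedure \ref{pr:newton} or Procedure \ref{pr:split} to the ball $B^\eps_{Z_t}$ with $x\sim\Phi_t$. Let $\Gamma_t$ be the $x$-marginal of the result. If $\Gamma_t=0$, return zero. Otherwise put $\Phi_{t+1}=\Gamma_tQ/\Gamma_t(1)$. Finally return $\prod_{t=1}^n\Gamma_t(1)$.
\end{procedure}

Each step also uses $N$ draws from $Q$. In this section $L$ is the ratio of the output to \eqref{eq:abc}, and the observations are generated by the HMM. We write $\Pb_\lambda$ for probabilities about a single input $\omega$ with $x\sim\lambda$.

\begin{theo}\label{th:hmm}
Procedure \ref{pr:filter} is unbiased for \eqref{eq:abc}. Assume (A3). The following hold with a constant $C$ that depends only on $c$ and $m$.
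\begin{enumerate}
\item Suppose that Procedure \ref{pr:newton} is used. Let $T\ge1$, and let $H$ be a measurable set of inputs that are $j$-good of order $m$. Then
\[
\E\varphi(L)\le Cn\Big(\frac{4^{jm}|\cI_j|T^m}N+\Pb_\lambda(\omega\notin H)+\Pb_\lambda(|Y|>T)\Big),
\]
and the number of calls is at most $n$ times \eqref{eq:cost1}.
\item Suppose that Procedure \ref{pr:split} is used and that (A2) holds when $x\sim\lambda$. Then
\[
\E\varphi(L)\le Cn\Lambda K/N .
\]
For every $\delta>0$, the number of calls is at most $CnN\Lambda K/\delta$ outside an event of probability $\delta+Cn\Lambda K/N$.
\end{enumerate}
\end{theo}

The error bound in part 1 does not involve $\eps$. Its proof uses the next lemma, which is proved in Appendix B.

\begin{lemma}\label{lem:is}
For any $\Phi$ and $\varrho\ge1$, and with $H,T$ as above, Procedure \ref{pr:newton} applied to $B^\eps_Z$ has a $\varrho$-bound $e$ with
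\[
\E e\le4\varrho^2\,\frac{4^{jm}|\cI_j|(4T)^m}N+4\varrho\,\Pb(\omega\notin H)+2\,\Pb(|Y|>T).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:hmm}]
We use the usual martingale decomposition of a particle likelihood \cite{CDG}. Let $G_t(x)$ be the probability that $f(x,U)\in B^\eps_{Z_t}$. With the centres fixed, put
\[
\mathcal L_t=\E\prod_{s\le t}G_s(X_s),\qquad
\beta_t(x)=\E\Big[\prod_{s=t+1}^nG_s(X_s)\,\Big|\,X_t=x\Big],\qquad
\hat{\mathcal L}_t=\prod_{s\le t}\Gamma_s(1).
\]
Let $M_0=1$ and $M_t=\hat{\mathcal L}_{t-1}\Gamma_t(\beta_t)/\mathcal L_n$. Then $M_n=L$ and
\[
M_t=M_{t-1}V_t,\qquad V_t=\Gamma_t(\beta_t)/\Phi_t(G_t\beta_t).
\]
By validity, $V_t$ has mean one given all the data and the earlier steps. The same induction without the factor $1/\mathcal L_n$ proves unbiasedness. Telescoping $\E\sqrt{M_t}$ gives
\begin{equation}\label{eq:tel}
\E\varphi(L)=\sum_{t=1}^n\E\big[\sqrt{M_{t-1}}\,\varphi(V_t)\big].
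\end{equation}

Put $\varrho=c^{-2}$. By (A3), $\sup\beta_t\le\varrho\inf\beta_t$, and hence $M_{t-1}\le\varrho\,\hat{\mathcal L}_{t-1}/\mathcal L_{t-1}$. Let $e_t$ be a $\varrho$-bound for step $t$, given by Lemma \ref{lem:is} or Theorem \ref{th:split}. It depends on $\Phi_t$ and the $t$th data point, but not on later data. The $t$th term of \eqref{eq:tel} is at most
\[
\sqrt\varrho\;\E\Big[\big(\hat{\mathcal L}_{t-1}/\mathcal L_{t-1}\big)^{1/2}e_t\Big].
\]

Let $\mu^\Phi$ be the output law when $x\sim\Phi$. By (A3), $c\lambda\le\Phi_t\le c^{-1}\lambda$. Given the earlier data and steps, (A3) also gives
\begin{equation}\label{eq:dom}
\Pb(Y_t\in\cdot\mid\text{past})\le c^{-1}\mu^\lambda\le\varrho\,\mu^{\Phi_t}.
\end{equation}
So the conditional mean of $e_t$ is at most $\varrho$ times its mean in the one-observation problem with $x\sim\Phi_t$. Also $\E(\hat{\mathcal L}_{t-1}/\mathcal L_{t-1})^{1/2}\le1$. Therefore
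\[
\E\varphi(L)\le\varrho^{3/2}n\sup_{c\lambda\le\Phi\le c^{-1}\lambda}\E e .
\]

Part 1 now follows from Lemma \ref{lem:is}. For part 2, replacing $\lambda$ by such a $\Phi$ leaves $a_k$ unchanged, multiplies $r_k$ by at most $c^{-2}$, and multiplies probabilities by at most $c^{-1}$. So (A2) holds for $\Phi$ with constant $c^{-3}\Lambda$, and Theorem \ref{th:split} gives the error bound.

By \eqref{eq:dom}, the two bounds in part 2 of Theorem \ref{th:split} hold at each step with an extra factor $\varrho$. A union bound over $t$ and Markov's inequality give the bound on the number of calls.
\end{proof}

\begin{rem}
The law of the observations enters only through \eqref{eq:dom}. If the observation densities are bounded above and below as in \cite{DSJP}, an inequality of this form holds at every $\theta$, whichever parameter generated the data. The theorem then controls the estimate at every point of the likelihood surface.
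\end{rem}

Let $p(y)$ be the exact density of $Y_{1:n}$. Let $\hat p(y)$ be $(2\eps)^{-mn}$ times the output of Procedure \ref{pr:filter} for the observations $y$.

\begin{corollary}\label{cor:exact}
Assume (A3) and (A4), and let $0<\delta<1/2$. There are choices of $\eps$ and $N$ for which
\begin{equation}\label{eq:l1}
\int\E|\hat p(y)-p(y)|\,dy\le\delta ,
\end{equation}
at the following costs.
\begin{enumerate}
\item If $f$ is bounded and, for some $j$, every input is $j$-good of order $m$, then
\[
O\big(\delta^{-2}n^2\log\log(4n/\delta)\big)
\]
calls suffice.
\item If (A2) holds for $x\sim\lambda$ with $\Lambda$ independent of $\eps$, then
\[
O\big(\delta^{-3}n^2\log^2(n/\delta)\big)
\]
calls suffice with probability at least $1-2\delta$.
\end{enumerate}
Suppose that \eqref{eq:l1} holds for each $\theta$, with $\hat p_\theta$ jointly measurable, and that the true parameter is drawn from a prior. Then the expected total variation distance between the posteriors built from $\hat p_\theta$ and from $p_\theta$ is at most $\delta$.
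\end{corollary}

\begin{proof}
Let $p^\eps$ be the density of the noisy observations. It equals $(2\eps)^{-mn}$ times \eqref{eq:abc}. For a fixed value $v$ of the injected noise, the law of $\hat p(y)$ depends on $y$ only through $y+\eps v$. Translation invariance of Lebesgue measure gives
\[
\int\E|\hat p(y)-p^\eps(y+\eps v)|\,dy=\E|L-1|\le2(\E\varphi(L))^{1/2}.
\]
Changing one observation at a time and using (A3) and (A4),
\[
\int|p^\eps(y+\eps v)-p(y)|\,dy\le nc^{-1}C_0(2\eps)^\eta .
\]
Take $\eps$ to be a small multiple of $(\delta/n)^{1/\eta}$. In case 1 take $N$ to be a large multiple of $n/\delta^2$, and in case 2 a large multiple of $n\Lambda K/\delta^2$. Theorem \ref{th:hmm} gives \eqref{eq:l1} and the costs.

If the prior is $\Pi$, the distance between the two posteriors is at most $\int|\hat p_\theta-p_\theta|\,d\Pi\big/\int p_\theta\,d\Pi$. Integrating against the marginal density $\int p_\theta\,d\Pi$ of the data gives the last claim.
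\end{proof}

At the same tolerance, a filter that draws seeds blindly needs at least order $n(n/\delta)^{m/\eta}$ calls when $g$ is bounded. In Corollary \ref{cor:exact} the exponent of $n$ does not depend on $m$. Up to logarithms it is the cost $n^2$ of a particle filter with a tractable observation density and order $n$ particles \cite{CDG}.

\section{Example}\label{sec:ex}

The test case of \cite{DSJP} is a two-state chain with a positive transition matrix, observed in symmetric $\alpha$-stable noise, with $1<\alpha<2$. Assumption (A3) holds. So does (A4), with $\eta=1$, because a stable density is bounded and unimodal. The standard generator \cite{CMS} is
\[
f(x,u)=x+\delta_0+\sigma A(u_1)(-\log u_2)^{1-1/\alpha},\qquad
A(u_1)=\frac{\sin(\alpha w)}{(\cos w)^{1/\alpha}\,(\cos((\alpha-1)w))^{1-1/\alpha}},
\]
where $w$ is $u_1-\frac12$ multiplied by the number $\pi$. This simulator is unbounded and is singular at the boundary of the seed space.

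Suppose that $u_1$ and $u_2$ are both at distance at least $t$ from $\{0,\frac12,1\}$. Then $t/C\le|A(u_1)|\le C/t$ and $|\partial f/\partial u_2|\ge t^2/C$. Moreover $|\partial^2f/\partial u_2^2|\le Ct^{-5}$ as long as $u_2$ moves by at most $t/2$. With $I=\{2\}$, the input is therefore $j$-good once $2^j\ge C't^{-10}$. So we may take $H$ with $\Pb_\lambda(\omega\notin H)=O(2^{-j/10})$.

Since also $\Pb_\lambda(|Y|>T)=O(T^{-\alpha})$, Theorem \ref{th:hmm} gives $\E|L-1|\le\delta$ with $\mathrm{poly}(n/\delta)\log\log(1/\eps)$ calls. The polynomial does not depend on $\eps$. The same argument applies whenever $|Y|$ and the least admissible value of $2^j$ have polynomial tails.

\section{Summary}\label{sec:sum}

The factor $\eps^{-m}$ in the cost of ABC comes from drawing seeds blindly. When seeds can be chosen, a small tolerance costs order $\log\log(1/\eps)$ for a piecewise smooth simulator and order $\delta^{-2}\log^2(1/\eps)$ under (A2). Neither order can be improved. For HMMs that meet the conditions of Corollary \ref{cor:exact}, the bias and the information loss described in \cite{DSJP} can be made negligible at a logarithmic price.

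The results have limits. The constants grow exponentially with $m$, which Remark \ref{rem:dim} shows to be unavoidable in general. The constant in Theorem \ref{th:smooth} is not explicit and may be very large. We count calls in exact arithmetic and report no numerical experiments. Finally, Theorem \ref{th:hmm} retains the mixing condition (A3) on the hidden chain.

\section*{Appendix A: Auxiliary Results}

The first result is the differentiation theorem of Besicovitch; see \cite[Sections 2.8 and 2.9]{Fed}.

\begin{lemma}\label{lem:bes}
Let $\mu$ and $\sigma$ be finite Borel measures on $\R^m$. For $\mu$-almost every $z$, the ratio $\sigma(B^\eps_z)/\mu(B^\eps_z)$ has a finite limit as $\eps\to0$. If $\sigma\ll\mu$, the limit is $(d\sigma/d\mu)(z)$.
\end{lemma}

The next lemma is a variant of a known regularity property of probabilistic programs \cite{MOPW}.

\begin{lemma}\label{lem:prog}
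Consider a finite program that reads coordinates of the seed, applies real analytic functions with open domains to stored values, and branches on the signs of stored values. Loops and recursion are allowed. If it halts without a domain error for almost every seed, then its output satisfies (A1).
\end{lemma}

\begin{proof}
There are countably many finite execution paths. Along a fixed path, every stored value is an analytic function of finitely many coordinates, defined on an open set. For an analytic function, the points where it vanishes without vanishing on a neighbourhood form a null set. Remove these null sets for all tested values and all minors of the Jacobian of the output. Each remaining seed that follows the path has a neighbourhood on which all these functions have constant sign. On that neighbourhood the same path is followed and the rank is constant.
\end{proof}

\begin{lemma}\label{lem:lip}
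Let $\kappa\ge1$. Suppose that, for each $x$, the seed space is a union of $M$ measurable pieces. Suppose that on each piece
\begin{itemize}
\item $f(x,\cdot)$ is $\kappa$-Lipschitz for the supremum norm;
\item there is a set $I$ of $m$ coordinates such that $|u_I-v_I|\le\kappa|f(x,u)-f(x,v)|$ whenever $u$ and $v$ agree outside $I$.
\end{itemize}
Suppose also that $\mu$ is carried by a Borel set $\mathcal Y$ on which its density is at least $1/\kappa$. Then (A2) holds with $\Lambda$ depending only on $M$, $\kappa$ and $m$.
\end{lemma}

\begin{proof}
Given $\omega^{(k)}$ and $\xi$, the mean of $a_k$ is the number of cells of level $k$ that have positive conditional probability. On each piece the outputs range over a set of diameter at most $\kappa2^{-k}$. Hence $\E a_k\le M(\kappa+2)^m$.

Put $\kappa'=M\kappa^m$. On each piece, fix the coordinates outside $I$. The inverse map is then $\kappa$-Lipschitz, so it increases volumes by a factor of at most $\kappa^m$. Thus $P_k(\omega,\cdot)$ has a density bounded by $\kappa'2^{mk}$, and $\mu$ has a density bounded by $\kappa'$. Almost surely,
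\[
P_k(\omega,C_K)\le\kappa'2^{mk}\,\mathrm{vol}(C_K\cap\mathcal Y)\le\kappa\kappa'2^{mk}\mu(C_K),\qquad
\mu(C_{k-1})\le\kappa'4^m2^{-mk}.
\]
So $r_k\le4^m\kappa\kappa'^2a_k$.
\end{proof}

\section*{Appendix B: Proofs of Lemmas \ref{lem:newton}, \ref{lem:cascade} and \ref{lem:is}}

\begin{proof}[Proof of Lemma \ref{lem:newton}]
The case $\rho=0$ is immediate. Otherwise take the pair $(I,J)$ from the definition. Write $\kappa=\kappa_j$, $\ell=2^{-j}$ and $e_s=|b_s-u_I|\le\ell$, so that $12m^2\kappa^2\ell=1$. The bound on the second derivatives gives
\[
\|A_s-DF(u_I)\|\le m^2\kappa(e_s+d_s)\le1/(8\kappa).
\]
Hence $A_s$ is invertible and $\|A_s^{-1}\|\le2\kappa$.

We also have $F(b_s)-F(u_I)=\bar A_s(b_s-u_I)$ for a matrix with $\|\bar A_s-DF(u_I)\|\le m^2\kappa e_s$. Moreover $|F(u_I)-z_J|\le\eps$. The projection in \eqref{eq:newton} does not increase the distance to $u_I$. Therefore
\[
e_{s+1}\le2m^2\kappa^2(2e_s+d_s)e_s+2\kappa\eps=\frac{(2e_s+d_s)\,e_s}{6\ell}+2\kappa\eps .
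\]

We claim that $e_s\le\max\{d_s,4\kappa\eps\}$. This holds for $s=0$, because $e_0\le\ell/2=d_0$. If $e_s\le d_s$, the first term above is at most $d_s^2/(2\ell)=d_{s+1}/2$. If $e_s\le4\kappa\eps$, it is at most $e_s/2\le2\kappa\eps$. In both cases the claim follows for $s+1$.

Since $d_{s_\eps}\le\eps$ and $4\kappa\le2^j$, we conclude that $u_I\in W$. Finally $\mathrm{vol}(W)/\mathrm{vol}(\Delta)\le(2^{2j+1}\eps)^\rho$ and $\pi\ge\pi_{I,J}/|\cI_j|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cascade}]
Put $K'=K-3\ge16$ and $q'=\lceil4000q\rceil$. Let $h$ be the largest power of $1/2$ such that
\[
h^2\le\min\{1/K',\;K'/(128q')\}.
\]
Then $h\le1/4$, and $h^2K'$ is at least a universal multiple of $\min\{1,K^2/q\}$.

\emph{The simulator.} There is no input $x$. Let $D$ be a large integer, and let $w_k\in\{0,1\}^D$ consist of the $k$th digits of $u_1,\dots,u_D$. Attach an independent uniform sign $s(v)$ to each binary word $v$ of length less than $K'$.

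We define the binary digits $y_1,y_2,\ldots$ of $f(u)$ recursively. Let $k\le K'$. A seed word $(w_1,\dots,w_{k-1})$ has already been assigned an output word $v=(y_1,\dots,y_{k-1})$. For each such seed word, choose independently a uniformly random subset of $\{0,1\}^D$ of size $2^{D-1}(1+hs(v))$. Put $y_k=1$ exactly when $w_k$ lies in this subset. For $k>K'$, let $y_k$ be the $k$th digit of $u_1$.

The law $\mu$ then has density
\[
\prod_{l\le K'}(1+h\sigma_l(y)),\qquad \sigma_l(y)=(2y_l-1)\,s(y_1,\dots,y_{l-1}).
\]

\emph{Assumption (A2).} Given $\omega^{(k)}$, the output has law $\mu(\cdot\mid I_k)$, where $I_k$ is the dyadic interval of length $2^{-k}$ containing it. This interval meets at most two cells of level $k$, so $\E a_k\le2$. Also $r_k\le\mu(C_{k-1})/\mu(C_k\cap I_k)$, which gives $\E r_0\le2$. For $k\ge1$, a cell meets at most three such intervals and each parent cell has two children. Hence $\E r_k\le6$.

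\emph{The data.} The density above determines the joint law of the signs and $Y$. Under it, $Y$ is uniform. Given the data, the variables $\sigma_l=\sigma_l(Y)$ are independent with mean $h$, and they are independent of the remaining signs.

Since $2^{-K'}>8\eps$, the ball $B$ lies inside $I_{K'}$ with probability at least $1/2$. This event depends only on the data. On it,
\begin{equation}\label{eq:logmu}
\log\mu(B)=\text{const}+h'\sum_l\sigma_l,\qquad h'=\tfrac12\log\tfrac{1+h}{1-h}\ge h .
\end{equation}

\emph{An idealised experiment.} Stop the procedure after $q'$ calls, returning zero. This changes the output with probability at most $1/4000$. Give the procedure the signs that do not enter $\sigma_1,\dots,\sigma_{K'}$, and all the digits of each answer.

A call reveals one digit for each seed word on its path that has not been visited before. Each such digit is a draw without replacement from an urn of size $2^D$, from which at most $q'$ draws have been made. Replace these by independent Bernoulli draws with the same proportions. This changes the joint law of the signs, the data and the answers by at most $K'q'^2/(2^D-q')$ in total variation. Choose $D$ so that this is at most $1/4000$.

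In the idealised experiment, call a new digit at level $l$ \emph{informative} if the first $l-1$ digits of the answer agree with those of $Y$. An informative digit agrees with the $l$th digit of $Y$ with probability $(1+h\sigma_l)/2$. The other digits carry no information about the $\sigma_l$. Each informative digit disagrees with probability at least $1/4$, and after a disagreement that call yields no more of them. So the expected number of informative digits is at most $4q'$.

\emph{The posterior.} The likelihood factorises over $l$, so the $\sigma_l$ stay independent given the transcript. Let $m_l$ be their posterior means. These are martingales started at $h$. An informative digit changes one of them from $m_l$ to $(m_l\pm h)/(1\pm hm_l)$, a change of at most $2h$. Hence
\[
\E\sum_lm_l^2\le K'h^2+16h^2q'\le3K'/16 .
\]
This bound holds conditionally on the data. So, conditionally on the data, the posterior variance $v=\sum_l(1-m_l^2)$ is at least $K'/2$ with probability at least $1/2$.

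Suppose that $v\ge K'/2$, and let $S=\sum_l\sigma_l-t$ for a number $t$ determined by the transcript. The summands are independent and differ from their means by at most $2$. Under the posterior, the fourth central moment of $S$ is therefore at most $3v^2+4v\le7v^2$. It follows that $\E S^4\le56(\E S^2)^2$. The Paley--Zygmund inequality gives $|S|\ge\sqrt{K'}/2$ with posterior probability at least $1/224$.

By \eqref{eq:logmu}, we conclude that $|\log L|\ge h\sqrt{K'}/2$ with probability at least $1/896$ in the idealised experiment. A zero output is included in this event. In the original experiment the probability is at least $1/896-2/4000>1/2000$. Since $h\sqrt{K'}\le1$, on this event $\varphi(L)$ is at least a universal multiple of $h^2K'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:is}]
Fix the data and $\beta$. Write $\Gamma(\beta)/\gamma(\beta;B)=1+a+b$, where $a$ and $b$ are the centred contributions of $H$ and $H^c$. By Lemma \ref{lem:newton},
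\[
\E[a^2\mid\text{data}]\le\frac{\varrho^2|\cI_j|\,4^{jm}(2\eps)^m}{N\mu(B)},\qquad
\E[\,|b|\mid\text{data}]\le2\varrho\,\gamma(H^c\mid f\in B).
\]
When $|Z|\le2T$, define $e$ from these two bounds by \eqref{eq:phi}. When $|Z|>2T$, put $e=2$, which suffices because $\E\varphi(V)\le2$ for any $V\ge0$ with mean one.

The centre $Z$ has density $\mu(B^\eps_z)/(2\eps)^m$, so
\[
\E\big[(2\eps)^m/\mu(B);\,|Z|\le2T\big]\le(4T)^m .
\]
Given $Z$, the input that produced the data has law $\gamma(\cdot\mid f\in B)$. Hence $\E\,\gamma(H^c\mid f\in B)=\Pb(\omega\notin H)$. Finally, $|Z|>2T$ implies $|Y|>T$.
\end{proof}

\end{document}
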